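\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rk}{Remark}

\begin{document}

\title{On the cancellation of a very general K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}: Let $X$ be a smooth complex projective variety and let $Y$ be a very general K3 surface. We prove that the transcendental part of $Y$ can be cancelled from statements about supports on $X\times Y$, both in cohomology and in Chow groups. It follows that Grothendieck's generalized Hodge conjecture, restricted to Hodge structures of K3 surfaces, is equivalent to the Hodge conjecture for all varieties. By the same method, the generalized Hodge conjecture in one level implies it in every lower level. For 0-cycles we show that $t_2(Y)$ is not a zero divisor, even against cycles which no known invariant detects. Kimura's conjecture, which motivated this work, is not proved here.
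\bigskip

\section{Introduction}

Chow groups and cohomology have rational coefficients. We write $A^p(X)$ for the Chow group in codimension $p$. We write $N^cH^m(X)$ for the space of classes which vanish outside some closed algebraic subset of codimension at least $c$. For a surface $Y$, the transcendental part of the Chow motive is $t_2(Y)=(Y,\pi_2^{tr})$, see [KMP]; its cohomology is $H^2_{tr}(Y)$.

Kimura [Ki] and O'Sullivan conjectured that every Chow motive is finite dimensional. Pedrini [Pe] proved this for complex K3 surfaces of Picard number 19 and 20, and Floccari and Fu [F-F] have recently treated infinitely many families of Picard number 16. The conjecture belongs to a group of statements which predict the support of a cycle or of a cohomology class from Hodge theory. We will be concerned with the following three.

(a) The Hodge conjecture.

(b) The generalized Hodge conjecture in level $\ell$, see [Gr]. It says that a rational Hodge substructure $L\subset H^m(X)$ of level $\ell$ lies in $N^{(m-\ell)/2}H^m(X)$. The level is the maximum of $p-q$ over the nonzero $L^{p,q}$, and the case $\ell=0$ is (a).

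(c) Bloch's conjecture, which says that a homologically trivial correspondence between surfaces kills the Albanese kernel.

Arguments based on finite dimensionality give information on tensor products of motives, and one would like to remove a factor afterwards. A statement on the support of $M$ passes easily to $M\otimes t_2(Y)$. The converse is not formal, because contracting with the dual of $t_2(Y)$ loses two units of codimension. Moreover, in positive characteristic a tensor product of motives with nonzero 0-cycles can have no 0-cycles (Remark 2).

The purpose of this paper is to prove the converse when $Y$ is very general with respect to $M$. This falls short of the main problem: we prove no new case of Kimura's conjecture, and our method does not apply when $M$ is itself built from $Y$.

In \S 2 we consider a variety $Y$ which degenerates totally while a second variety $X$ stays fixed. Theorem 1 says that $z\times\Delta_Y$ is never degenerate, in the sense of Severi, if $z$ is a nonzero cycle class on $X$. Theorem 2 is the corresponding result for the coniveau filtration. It shows that (b) in level $\ell+1$ implies (b) in level $\ell$ (Corollary 2).

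In \S 3 we take for $Y$ a very general K3 surface. We compute the coniveau filtration on $H^*(X)\otimes H^2_{tr}(Y)$ in terms of that of $X$, and we cancel $t_2(Y)$ from 0-cycles (Theorem 3). We then prove that (a), for all varieties, is equivalent to (b) for the Tate twists of the Hodge structures $H^2_{tr}(Y)$ alone (Theorem 4). In \S 4 we give further examples, including K3 surfaces with a Nikulin involution.

The idea of multiplying by a degenerating curve and taking residues is due to Gabber [Ga]. It was applied to unramified cohomology and to the integral Hodge conjecture by Colliot-Th\'el\`ene [CT] and by Benoist and Ottem [B-O]. The proof of Theorem 2 is a version of this idea in arbitrary dimension and coniveau. The results closest to Theorem 1 that we know concern exterior products. Those of Schoen [Sc] and Schreieder [Sr] involve torsion points of a very general elliptic curve, and those of Rosenschon and Saito [R-S] require a nonzero Hodge theoretic invariant. In Theorem 1 nothing is assumed about $z$. The use of the Chow groups of the strata of a degenerate fibre goes back to Bloch, Gillet and Soul\'e [BGS].

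\section{Totally degenerate varieties}

In this section $k$ is a countable algebraically closed subfield of $\C$. A variety over $k$ and its extension to $\C$ are denoted by the same letter when no confusion can arise.

Let $V_0$ be a strict normal crossing variety with ordered components. We write $V^{[a]}$ for the disjoint union of the intersections of $a+1$ distinct components. The alternating sums of the inclusions $V^{[a]}\to V^{[a-1]}$ define push-forward maps $\partial$, with $\partial^2=0$, and restriction maps in the opposite direction.

\begin{defn}
Let $Y$ be a smooth connected complex projective variety of dimension $n\ge1$. We call $Y$ {\it totally degenerate over $k$} if there exist a smooth pointed curve $(B,0)$ over $k$, a flat projective morphism $\sY\to B$ and a $k$-embedding of $K=k(B)$ in $\C$, such that:

(i) $\sY$ is smooth over $k$, the fibre $Y_0$ is a reduced strict normal crossing divisor, the other fibres are smooth, and $Y\simeq\sY_K\otimes_K\C$;

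(ii) $W_0H^n(Y_0)\neq0$ and $\Gr^W_1H^n(Y_0)=0$.
\end{defn}

Let $\Sigma$ be the dual complex of $Y_0$. Its $n$-simplices are the points of $Y^{[n]}$. The weight spectral sequence gives
$$W_0H^n(Y_0)=H^n(\Sigma),\qquad
\Gr_1^WH^n(Y_0)=\Coker\big(H^1(Y^{[n-2]})\to H^1(Y^{[n-1]})\big),$$
where $Y^{[-1]}=\emptyset$. So (ii) says that $H^n(\Sigma)\ne0$ and that
\begin{equation}\label{alb}
\partial:\Alb(Y^{[n-1]})\longrightarrow\Alb(Y^{[n-2]})
\end{equation}
has finite kernel. These conditions are algebraic, and they are preserved by extension of $k$.

\begin{lm}
Let $\gamma\in H_n(\Sigma)$, regarded as a $0$-cycle $\sum\gamma_P[P]$ on $Y^{[n]}$. Then $\partial\gamma=0$ in $A_0(Y^{[n-1]})$.
\end{lm}

\begin{proof}
Since $\gamma$ is a simplicial cycle, $\partial\gamma$ has degree 0 on each component of the curve $Y^{[n-1]}$. Its class therefore lies in $\Alb(Y^{[n-1]})(k)\otimes\Q$. It is killed by \eqref{alb} because $\partial^2=0$. The kernel of \eqref{alb} is finite, so the class is 0.
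\end{proof}

We will use the categories $DM(S)$ of rational motives, with their six operations, localization triangles and proper base change [C-D]. For a smooth projective $f:V\to\Spec K$ put $H(V)=f_*\un$. If $V$ has dimension $d$, then
$$\Hom(H(V),H(V')(p)[2p])=A^{p+d}(V\times V'),$$
and composition of morphisms is composition of correspondences.

Let $S=\Spec\mathcal O_{B,0}$, and let $j$ and $i$ be the inclusions of its generic and closed points. With $n=\dim Y$ fixed, define
$$F^p(V)=\Hom_{DM(k)}\big(\un,\ i^*j_*H(V)(p)[2p+n]\big).$$
By functoriality, a correspondence $\Gamma\in A^{p+d}(V\times V')$ induces maps $\Gamma_*:F^q(V)\to F^{q+p}(V')$, compatibly with composition.

\begin{lm}
Let $\sV\to S$ be a regular flat projective model of $V$ whose reduced special fibre $V_0$ has strict normal crossings. Assume that $V^{[a]}=\emptyset$ for $a>n$. Then
$$F^p(V)\simeq\Coker\big(A^p(V^{[n-1]})\to A^p(V^{[n]})\big).$$
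In particular $F^p(V)=0$ if $V^{[n]}=\emptyset$.
\end{lm}

\begin{proof}
Let $\iota:V_0\to\sV$ and $\kappa:V\to\sV$ be the inclusions. By proper base change
$$F^p(V)=\Hom_{DM(V_0)}(\un,\iota^*\kappa_*\un(p)[2p+n]).$$
Consider the triangle $\iota^!\un\to\un\to\iota^*\kappa_*\un$. The group $\Hom(\un,\iota^!\un(p)[2p+r])$ is the motivic cohomology of $\sV$ with supports in $V_0$. As $\sV$ is essentially smooth over $k$, this is a higher Chow group $CH_*(V_0,-r)_\Q$, which vanishes for $r>0$. Taking $r=n$ and $r=n+1$ we obtain
\begin{equation}\label{special}
\Hom_{DM(V_0)}(\un,\un(p)[2p+n])\overset{\sim}{\longrightarrow}F^p(V).
\end{equation}

The left side is computed by the spectral sequence of the closed covering of $V_0$ by its components, with
$$E_1^{a,b}=H^b_{\mathcal M}(V^{[a]},\Q(p)).$$
The strata are smooth, so $E_1^{a,b}=0$ for $b>2p$. By assumption $E_1^{a,b}=0$ for $a>n$. The only term of total degree $2p+n$ is thus $E_1^{n,2p}=A^p(V^{[n]})$. The only differential which can affect it is $d_1:E_1^{n-1,2p}\to E_1^{n,2p}$.
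\end{proof}

\begin{defn}
Let $X$ be smooth and projective. A class in $A^*(X\times Y\times Y)$ is {\it degenerate} if it restricts to 0 on $X\times U\times U$ for some dense open subset $U\subset Y$.
\end{defn}

If $X$ is a point and $Y$ is a surface with $p_g>0$, the diagonal is not degenerate. This is the reason why the valence of a correspondence is unique, see [Pe, Remark 1]. The next theorem allows coefficients in the Chow ring of $X$.

\begin{thm}
Let $Y$ be totally degenerate over $k$, let $X$ be a smooth projective variety over $k$ and let $z\in A^p(X)$. If $z\times\Delta_Y$ is degenerate over $\C$, then $z=0$.
\end{thm}

\begin{proof}
By the localization sequence
\begin{equation}\label{dec}
z\times\Delta_Y=\Gamma_1+\Gamma_2,
\end{equation}
with $\Gamma_1$ supported on $X\times D\times Y$ and $\Gamma_2$ supported on $X\times Y\times D$, for some divisor $D\subset Y$. This relation holds over a finitely generated extension of $K$. We specialize it to a finite extension of $K$, push it forward to $K$ and divide by the degree. So we may assume that \eqref{dec} holds over $K$. For the rest of the proof we write $Y$ for $\sY_K$.

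Each term of \eqref{dec} is a correspondence from the first copy of $Y$ to $X\times Y$. It therefore gives a map $F^0(Y)\to F^p(X\times Y)$.

Let $u:D'\to Y$ be a resolution of $D$. By Hironaka's theorem $D'$ has a regular projective model whose reduced special fibre has strict normal crossings. This model has dimension $n$, so no $n+1$ components of its special fibre meet. The same is true of its product with $X$. Lemma 2 gives
$$F^q(D')=F^q(X\times D')=0\quad\text{for all }q.$$
The cycle $\Gamma_1$ lifts to $X\times D'\times Y$, hence $\Gamma_{1*}$ factors through $u^*:F^0(Y)\to F^0(D')$. The cycle $\Gamma_2$ lifts to $X\times Y\times D'$, hence $\Gamma_{2*}$ factors through
$$u_*:F^{p-1}(X\times D')\to F^p(X\times Y).$$
It follows that $(z\times\Delta_Y)_*=0$.

We now compute the same map with the models $\sY$ and $X\times\sY$. By Lemma 2, $F^0(Y)=H^n(\Sigma)$ and
$$F^p(X\times Y)=\Coker\Big(A^p(X\times Y^{[n-1]})\to\bigoplus_{P\in Y^{[n]}}A^p(X)\Big).$$
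The correspondence $z\times\Delta_Y$ is the pull-back to $X\times Y$ followed by the product with $z$. Both operations are defined on the models. They therefore commute with \eqref{special} and with the spectral sequences. So $(z\times\Delta_Y)_*$ sends the class of a cochain $(c_P)$ to the class of $(c_Pz)$.

Since $H^n(\Sigma)\neq0$, we can choose $(c_P)$ and $\gamma\in H_n(\Sigma)$ with $\sum\gamma_Pc_P=1$. Consider the map
$$\lambda:\bigoplus_PA^p(X)\to A^p(X),\qquad (z_P)\mapsto\sum\gamma_Pz_P.$$
Let $w\in A^p(X\times Y^{[n-1]})$, and view it as a correspondence from $Y^{[n-1]}$ to $X$. The value of $\lambda$ on the restriction of $w$ is $w_*(\partial\gamma)$, which is 0 by Lemma 1. Hence $\lambda$ is defined on $F^p(X\times Y)$, and
$$z=\lambda\big((z\times\Delta_Y)_*(c_P)\big)=0.\qedhere$$
\end{proof}

\begin{cor}
Let $Y$ be totally degenerate over $k$ and let $\pi\in A^n(Y\times Y)$ be such that $\Delta_Y-\pi$ is degenerate. Let $\Gamma$ be a correspondence between smooth projective varieties $X'$ and $X$, all defined over $k$. If $\Gamma\otimes\pi$ acts as $0$ on $A_0(X'_\C\times Y)$, then $\Gamma$ acts as $0$ on $A_0(X'_\C)$.
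\end{cor}

\begin{proof}
We may assume that $X'$ is connected. Choose $x\in X'(\C)$ generic over the countable field $K$, and let $k'$ be the algebraic closure of $k(x)$ in $\C$. The fields $k'$ and $K$ are linearly disjoint over $k$, so $Y$ is totally degenerate over $k'$.

Put $z=\Gamma_*(x)\in A^*(X_{k'})$. By hypothesis $z\times\pi_*(y)=0$ for every $y\in Y(\C)$. By the argument of Bloch and Srinivas [B-S], $z\times\pi$ vanishes on $X\times U\times Y$ for some dense open $U\subset Y$. Hence $z\times\Delta_Y$ is degenerate, and Theorem 1 gives $z=0$.

Since $x$ is generic over $k$, the class $\Gamma$ is then supported over a divisor of $X'$. Every 0-cycle can be moved off this divisor, so $\Gamma$ acts as 0.
\end{proof}

We turn to cohomology. Let $P\in Y^{[n]}$. Choose analytic coordinates $x_0,\dots,x_n$ on $\sY(\C)$ at $P$ such that $t=x_0\cdots x_n$ is a local parameter of $B$ at 0. Let
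$$\sY=D_0\supset D_1\supset\dots\supset D_{n+1}=\{P\}$$
be the flag of closed strata in which $D_r$ is given near $P$ by $x_0=\dots=x_{r-1}=0$. By a {\it torus in $D_r$} we mean a set
$$\{\,|x_s|=\varepsilon_s\ \text{ for } r\le s\le n\,\}\subset D_r(\C),\qquad \varepsilon_s>0.$$

\begin{lm}
Let $Z\subset X\times D_r$ be a closed algebraic subset whose generic fibre over $D_r$ has dimension at most $e$. Then there is a closed algebraic subset $Z'\subset X$, of dimension at most $e$, with the following property. For every compact set $\Xi\subset (X-Z')(\C)$ there are tori $\Theta$ in $D_r$, with arbitrarily small radii, such that $\Xi\times\Theta$ does not meet $Z$.
\end{lm}

\begin{proof}
We use descending induction on $r$. For $r=n+1$ take $Z'=Z$.

Let $r\le n$. Let $Z^h$ be the union of the components of $Z$ which dominate $D_r$. The other components lie over $D_{r+1}\cup E$, where $E\subset D_r$ is a closed subset which does not contain $D_{r+1}$. Put
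$$Z_1=\big(Z^h\cup(X\times E)\big)\cap(X\times D_{r+1}).$$
No component of $Z^h$ lies in the divisor $X\times D_{r+1}$. So its intersection with this divisor has dimension at most $e+\dim D_{r+1}$. It follows that the generic fibre of $Z_1$ over $D_{r+1}$ has dimension at most $e$.

Let $Z'$ be the subset given by induction for $Z_1$. For $\Xi$ as in the statement, there is an arbitrarily small torus $\Theta_1$ in $D_{r+1}$ such that the compact set $\Xi\times\Theta_1$ misses the closed set $Z^h\cup(X\times E)$. The same is then true for $\Xi\times\Theta$, where $\Theta=\{|x_r|=\varepsilon_r\}\times\Theta_1$ and $\varepsilon_r$ is small. Finally $\Theta$ does not meet $D_{r+1}$. Hence $\Xi\times\Theta$ misses $Z$.
\end{proof}

\begin{thm}
Let $Y$ be totally degenerate over $k$, let $X$ be a smooth connected projective variety over $k$ and let $\alpha\in H^m(X_\C)$. Let $Z\subset X_\C\times Y$ be a closed algebraic subset whose generic fibre over $Y$ has codimension at least $c$ in $X$. If $\alpha\otimes H^n(Y)$ vanishes on the complement of $Z$, then $\alpha\in N^cH^m(X_\C)$.
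\end{thm}

\begin{proof}
Spread out $Z$ over an irreducible $k$-variety $T$ which dominates $B-\{0\}$. After shrinking $T$, the condition on the codimension holds at every point of $T$, and the complements of the subsets $Z$ form a topological fibration over $T(\C)$, see [Ve]. The vanishing in the hypothesis then holds at every point of $T(\C)$.

Restrict to a curve in $T$ which dominates $B$, and take the closure of the image in $X\times\sY$. We obtain a closed subset $\sZ\subset X\times\sY$ with two properties. Its generic fibre over $\sY$ has codimension at least $c$. Moreover, for all but finitely many $b\in B(\C)$, the space $\alpha\otimes H^n(Y_b)$ vanishes on $(X\times Y_b)-\sZ$.

Choose $P\in Y^{[n]}$ such that the cochain dual to the simplex $P$ has a nonzero class $\delta_P\in H^n(\Sigma)$. Let $\Theta$ be a small torus in $D_0=\sY$ at $P$. Let $b$ be a point near 0 with $|t(b)|=\varepsilon_0\cdots\varepsilon_n$. Then $\tau=\Theta\cap Y_b$ is a real torus of dimension $n$.

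We claim that $[\tau]\neq0$ in $H_n(Y_b)$. Consider the collapsing map $Y_b\to\Sigma$, which near $P$ has barycentric coordinates $\log|x_s|/\log|t|$. The torus $\tau$ is isotopic to the fibre of this map over an interior point of the simplex $P$. Its Poincar\'e dual is therefore, up to sign, the image of $\delta_P$ under
$$H^n(\Sigma)=W_0H^n(Y_0)\longrightarrow H^n(Y_b).$$
By the Clemens--Schmid sequence [Cl], the kernel of $H^n(Y_0)\to H^n(Y_b)$ has weights at least $n$. So the displayed map is injective, which proves the claim.

Let $Z'\subset X$ be given by Lemma 3 for $\sZ$. It has codimension at least $c$. Let $\xi$ be a singular $m$-cycle in $(X-Z')(\C)$. Choose $\Theta$ so that $\xi\times\Theta$ misses $\sZ$, and choose $b$ as above outside the finite exceptional set. By the claim there is $\omega\in H^n(Y_b)$ with $\langle\omega,\tau\rangle=1$. The cycle $\xi\times\tau$ lies in $(X\times Y_b)-\sZ$, so
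$$\langle\alpha,\xi\rangle=\pm\langle\alpha\otimes\omega,\xi\times\tau\rangle=0.$$
As $\xi$ is arbitrary, $\alpha$ vanishes on $X-Z'$.
\end{proof}

\begin{cor}
If the generalized Hodge conjecture holds in level $\ell+1$ for all smooth complex projective varieties, then it holds in level $\ell$. In particular the conjecture in any single level implies the Hodge conjecture.
\end{cor}

\begin{proof}
Let $L\subset H^m(X)$ have level $\ell$ and put $c=(m-\ell)/2$. Choose $k$ such that $X$ is defined over $k$. Let $E$ be an elliptic curve with $j(E)\notin k$. It is totally degenerate over $k$, with a polygon of rational curves as special fibre.

The Hodge structure $L\otimes H^1(E)\subset H^{m+1}(X\times E)$ has level $\ell+1$. By assumption it vanishes outside a closed subset of codimension at least $c$. The generic fibre of this subset over $E$ has codimension at least $c$. Theorem 2 gives $L\subset N^cH^m(X)$.
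\end{proof}

\section{Complex K3 surfaces}

Fix a degree $2d$. Let $\mathcal F$ be a connected fine moduli space of polarized K3 surfaces of degree $2d$, with a suitable level structure, and let $\overline{\mathcal F}$ be its Baily--Borel compactification. From now on $k$ is large enough that $\mathcal F\subset\overline{\mathcal F}$, its cusps and the universal surface are defined over $k$. A K3 surface $Y$ is {\it very general over $k$} if it corresponds to a point of $\mathcal F(\C)$ which is generic over $k$. This excludes only countably many proper subvarieties of $\mathcal F$.

\begin{prop}
A K3 surface which is very general over $k$ is totally degenerate over some countable algebraically closed field $k'$ with $k\subset k'\subset\C$.
\end{prop}

\begin{proof}
The primitive lattice is isotropic, so $\overline{\mathcal F}$ has a 0-dimensional cusp. Take the generic complete intersection curve through this cusp. It is defined over the algebraic closure $k'$ of the field generated over $k$ by the coefficients of its equations. Its generic point maps to the generic point of $\mathcal F$.

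Along a branch through a 0-dimensional cusp the degeneration is of type III, see [F-S]. Thus the limit mixed Hodge structure on $H^2$ has $\dim W_0=1$ and $\Gr_1^W=0$. By semistable reduction, after a finite base change and after shrinking the curve, we obtain a family $\sY\to B$ over $k'$ as in Definition 1 (i). The Clemens--Schmid sequence identifies $W_1H^2(Y_0)$ with the part $W_1$ of the limit. This gives condition (ii).

Finally $k'(B)$ is countable. So the embedding $k(\mathcal F)\to\C$ defined by $Y$ extends to $k'(B)$.
\end{proof}

\begin{thm}
Let $X$ be a smooth projective variety over $k$ and let $Y$ be a K3 surface which is very general over $k$. Then:

(i) For all $m$ and $c$,
$$N^cH^{m+2}(X\times Y)\cap\big(H^m(X)\otimes H^2_{tr}(Y)\big)=N^cH^m(X)\otimes H^2_{tr}(Y).$$

(ii) A correspondence $\Gamma$ from $X$ to another smooth projective variety, defined over $k$, acts as $0$ on $A_0(X_\C)$ if and only if $\Gamma\otimes\pi_2^{tr}$ acts as $0$ on $A_0(X_\C\times Y)$.

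(iii) If $M$ is a direct summand of the motive of $X$ over $k$, then
$$A_0(M_\C\otimes t_2(Y))=0\ \Longleftrightarrow\ A_0(M_\C)=0.$$
\end{thm}

\begin{proof}
By Proposition 1, the results of \S 2 apply to $Y$ and $X_{k'}$.

In (i) the right side is clearly contained in the left side. By spreading out a support, we see that the left side is stable under a subgroup of finite index of the monodromy group of $\mathcal F$. This subgroup acts trivially on $H^m(X)$. It acts absolutely irreducibly on $H^2_{tr}(Y)$, because its Zariski closure contains the special orthogonal group. So the left side has the form $L\otimes H^2_{tr}(Y)$, with $L\subset H^m(X)$.

Let $Z$ be a support of this space, of codimension at least $c$. Let $C\subset Y$ be a curve whose components span $NS(Y)_\Q$. Then $L\otimes H^2(Y)$ vanishes outside $Z\cup(X\times C)$. The generic fibre of this set over $Y$ has codimension at least $c$. By Theorem 2, $L\subset N^cH^m(X)$.

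The correspondence $\Delta_Y-\pi_2^{tr}$ is a combination of $P\times Y$, $Y\times P$ and products of curves, so it is degenerate. Hence Corollary 1 gives one implication in (ii), and the other is clear. For (iii), apply (ii) to the projector which defines $M$.
\end{proof}

\begin{thm}
The following statements are equivalent.

(i) The Hodge conjecture holds for all smooth complex projective varieties.

(ii) Let $X$ be a smooth complex projective variety and let $Y$ be a K3 surface of degree $2d$ and Picard number $1$. Then, for every $c\geq1$, every Hodge substructure of $H^{2c+2}(X)$ isomorphic to $H^2_{tr}(Y)(-c)$ lies in $N^cH^{2c+2}(X)$.

(iii) Every Hodge substructure as in (ii) vanishes on a dense Zariski open subset of $X$.
\end{thm}

\begin{proof}
Assume (i). An embedding of $H^2_{tr}(Y)(-c)$ in $H^{2c+2}(X)$ is then induced by a cycle of codimension $c+2$ on $Y\times X$. The projection of its support to $X$ has codimension at least $c$. This proves (ii). Clearly (ii) implies (iii).

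Assume (iii). We prove by induction on $c$ that every Hodge class $\alpha\in H^{2c}(X)$, on every smooth projective $X$, is algebraic. The case $c=0$ is trivial. Let $c\ge1$ and $\alpha\neq0$. Choose $k$ such that $X$ is defined over $k$, and let $Y$ be very general over $k$. Then $Y$ has Picard number 1, and
$$\alpha\otimes H^2_{tr}(Y)\subset H^{2c+2}(X\times Y)$$
is isomorphic to $H^2_{tr}(Y)(-c)$. By (iii), applied to $X\times Y$, it lies in $N^1$. Theorem 3 (i) gives $\alpha\in N^1H^{2c}(X)$.

By [De, 8.2.8], $\alpha$ is then in the image of the Gysin map $H^{2c-2}(D')(-1)\to H^{2c}(X)$, where $D'$ is a resolution of a divisor of $X$. Polarizable Hodge structures are semisimple, so $\alpha$ is the image of a Hodge class on $D'$. This class is algebraic by induction, hence so is $\alpha$.
\end{proof}

\begin{rk}
Let $X$ be a surface over $k$ and let $\Gamma$ be an endomorphism of $t_2(X)$. By Theorem 3 (ii), $\Gamma$ kills the Albanese kernel of $X_\C$ as soon as $\Gamma\otimes1$ kills $A_0(t_2(X)\otimes t_2(Y))$. So a counterexample to (c), which cohomology cannot detect, would survive the product with $Y$.
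\end{rk}

\begin{rk}
Cancellation is not a formal property of Chow motives. Let $E$ be a supersingular elliptic curve over an uncountable algebraically closed field of characteristic $p$. Then $A_0(h_1(E))\neq0$. On the other hand $h_1(E)\otimes h_1(E)$ is finite dimensional and its cohomology is spanned by divisor classes. It is therefore a sum of four Lefschetz motives, and it has no 0-cycles. We do not know whether Theorem 3 (iii) holds over $\C$ when $X$ is allowed to depend on $Y$, for instance when $X$ is a power of $Y$.
\end{rk}

\section{Examples}

We list some other varieties $Y$ to which Theorems 1 and 2 apply. In each case $k$ may have to be enlarged, as in Proposition 1.

(i) {\it K3 surfaces with a Nikulin involution.} The proof of Proposition 1 uses only the existence of a 0-dimensional cusp. It therefore applies to the very general member of every family of lattice polarized K3 surfaces whose transcendental lattice is isotropic. By Meyer's theorem this holds whenever the generic Picard number is at most 17. This includes the families of Picard number 9 with a Nikulin involution, and the elliptic K3 surfaces of Picard number 10 with a section of order 2, which are studied in [VG-S] and [Pe, \S 4]. The monodromy of these families is again Zariski dense in a group containing the special orthogonal group. So Theorem 3 holds for them. Theorem 4 holds as well, with $Y$ running through the members of generic Picard number of any one of these families.

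(ii) {\it Curves.} A very general curve of genus $g\ge1$ degenerates to a nodal union of smooth rational curves. Here $H^1(\Sigma)$ has dimension $g$ and $\Alb(Y^{[0]})=0$.

(iii) {\it Hypersurfaces.} Let $Y\subset\P^{n+1}$ be a very general hypersurface of degree $e\ge n+2$. It is the geometric generic fibre of a pencil
$$\ell_1\cdots\ell_e+tf=0,$$
with general linear forms $\ell_s$ and a general form $f$. Blowing up the components of the special fibre one after the other gives a semistable model near $t=0$. Its strata of dimension 1 are rational, and $\Sigma$ is the $n$-skeleton of a simplex with $e$ vertices. Thus $H^n(\Sigma)$ has dimension $\binom{e-1}{n+1}>0$, and $Y$ is totally degenerate. For $n=2$ we conclude that parts (ii) and (iii) of Theorem 3 hold for very general surfaces of degree at least 4 in $\P^3$.

\end{document}
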